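\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Weak-Recovery Phase Transition\\ on Euclidean Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, Baccelli and Sankararaman studied a sparse random graph with two hidden communities whose nodes form a Poisson process of intensity $\lambda$ in $\RR^d$. Their main theorem is that weak recovery has a non-trivial phase transition in $\lambda$ when $d\ge2$. We give a short, self-contained proof for arbitrary measurable connection functions. Impossibility follows from one second-moment bound. Achievability follows from one induction on the side of a cube, which joins the labelings of smaller cubes along three spanning trees and keeps one of the two closest results. No theorem from percolation or ergodic theory is used, and the algorithm runs in nearly linear time.
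\end{abstract}

\section{Introduction}

In community detection one tries to infer a hidden partition of the nodes of a network from its edges. If the nodes lie in space and most edges are short, the evidence is local, and it has to be carried over long distances without being corrupted. Abbe, Baccelli and Sankararaman \cite{ABS,SB} proposed a model of this situation, in which the task passes from impossible to efficiently solvable as the density of nodes grows. This paper gives an elementary proof of that transition.

\medskip
\textbf{Model Overview} - The nodes form a Poisson process of intensity $\lambda$ in a cube of volume $n$, and each carries a uniform random sign. Two nodes are joined with probability $f_{in}$ if their signs agree and $f_{out}\le f_{in}$ otherwise. Both probabilities are functions of the distance between the nodes and do not depend on $n$.

\medskip
\textbf{Problem Statement} - An estimator sees the graph and the locations and knows the parameters. It achieves weak recovery if its output stays correlated with the signs as $n\to\infty$.

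\medskip
\textbf{Main Results and Technical Contributions} - We prove both halves of the transition, which are Theorems 1 and 2 of \cite{ABS}. For impossibility, \cite{ABS} passes through an auxiliary problem, Information Flow from Infinity, by way of an ergodic reduction and a computation of posterior laws. We keep the coupling used there and bound the overlap directly.

For achievability, \cite{ABS} analyzes an algorithm called {\ttfamily GBG}. That analysis uses two classes of good cells, domination by product measures \cite{LSS}, the Peierls argument, uniqueness of the infinite cluster and the ergodic theorem. We need none of these. We obtain the same recovery guarantee and storage bound, and a better time bound, with a different algorithm. We make no claim about {\ttfamily GBG} itself, for a reason explained in Section \ref{sec:related}.

\medskip
\textbf{Central Technical Challenges} - When $\lambda$ is large, two nearby nodes can be compared with a small probability of error. That probability does not decrease with $n$, so errors accumulate along long paths. We deal with them one scale at a time. At each scale it is unlikely that two disjoint subcubes both fail, and a single localized failure can spoil at most one of three suitably chosen spanning trees.

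\subsection{Organization of the paper}

Sections \ref{sec:model} and \ref{sec:results} contain the definitions and the statements. The algorithm is given in Section \ref{sec:algo} and analyzed in Section \ref{sec:analysis}. Section \ref{sec:lower} proves the lower bound and can be read independently of those two. Earlier work, including the ideas we borrow, is discussed in Section \ref{sec:related}.

\section{Mathematical Framework and Problem Statement}
\label{sec:model}

\subsection{The Planted Partition Model}

Let $0\le f_{out}\le f_{in}\le1$ be measurable functions on $\RR^d$ that depend only on the Euclidean norm $\|\cdot\|$, and put $\Delta:=f_{in}-f_{out}$. We work in the sparse regime $\int f_{in}<\infty$. Apart from the bounds on time and storage, only $\int\Delta<\infty$ is needed.

Let $\phi$ be a Poisson process of intensity $\lambda$ on $\RR^d$, whose points we call nodes. Given $\phi$, attach a uniform label $Z_x\in\{\pm1\}$ to each node and a uniform variable $U_{xy}\in[0,1]$ to each unordered pair of nodes, all independently. The graph $G$ contains the edge $xy$ if
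\[
U_{xy}\le f_{out}(x-y)+\Delta(x-y)\mathbf 1_{Z_x=Z_y}.
\]
We write $A_{xy}$ for the indicator of this event.

Cubes are axis-parallel and half-open. For a cube $Q$, let $\phi_Q:=\phi\cap Q$ and $N_Q:=|\phi_Q|$. The \emph{data in $Q$} are $\phi_Q$ and the subgraph of $G$ induced on it. The data and labels in disjoint cubes are independent, whatever the range of $f_{in}$. Let $B_n$ be the centered cube of volume $n$, and $N_n:=N_{B_n}$.

\subsection{The Weak-Recovery Problem}

For sign vectors $a,b$ on the same finite set, let
\[
D(a,b):=\min\big(|\{i:a_i\ne b_i\}|,\ |\{i:a_i\neq -b_i\}|\big).
\]
This is the Hamming distance modulo a global flip, and it satisfies the triangle inequality.

\begin{definition}
An \emph{estimator} is, for each $n$, a labeling $\tau$ of $\phi_{B_n}$ by signs that is a measurable function of the data in $B_n$. Its \emph{overlap} is
\[
\mathcal O_n:=\frac1{N_n}\Big|\sum_{x\in\phi_{B_n}}\tau_xZ_x\Big|=1-\frac{2D(\tau,Z)}{N_n},
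\]
with $\mathcal O_n:=1$ if $N_n=0$. Weak recovery is \emph{solvable} if $\PP[\mathcal O_n\ge\gamma]\to1$ for some estimator and some $\gamma>0$.
\end{definition}

\subsection*{Two Standard Facts}

Hoeffding's inequality \cite{Hoeffding} implies that a sum of $k$ independent $[-1,1]$-valued variables, each of mean at least $\kappa>0$, is non-positive with probability at most $e^{-k\kappa^2/2}$. The Mecke formula \cite[Chapter 4]{LP} states that for measurable $h\ge0$,
\[
\EE\sum_{\substack{x_1,\dots,x_k\in\phi\\ \text{distinct}}}h(x_1,\dots,x_k,\phi)
=\lambda^k\int\EE\,h\big(x_1,\dots,x_k,\phi\cup\{x_1,\dots,x_k\}\big)\,dx_1\cdots dx_k .
\]

\section{Main Results}
\label{sec:results}

\subsection{Lower Bound}

Join each pair $x,y\in\phi\cup\{0\}$ independently with probability $\Delta(x-y)$. Let $\theta$ be the probability that the component of $0$ in this random connection model is infinite.

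\begin{theorem}
\label{thm:lower}
For all $d\ge1$ and $\lambda>0$, every estimator satisfies $\limsup_{n\to\infty}\EE[\mathcal O_n]\le\theta$. In particular, weak recovery is impossible when $\theta=0$.
\end{theorem}

\subsection{Upper Bound and the Phase Transition}

\begin{theorem}
\label{thm:upper}
Let $d\ge2$, suppose that $f_{in}\ne f_{out}$ on a set of positive measure, and let $0<\epsilon\le1/25$. There is a $\lambda_0<\infty$ such that, for every $\lambda\ge\lambda_0$ and all large $n$, Algorithm \ref{alg:main} run on $B_n$ satisfies
\[
\PP[\mathcal O_n\ge1-2\epsilon]\ge1-n^{-1/d}.
\]
Its expected running time is $n(\log n)^{O(1)}$ and its expected storage is $O(n)$.
\end{theorem}

The bounds stated in \cite{ABS} are of order $n^2$ for time and $n$ for storage. Since $\epsilon$ is arbitrary, the achievable overlap tends to $1$ as $\lambda\to\infty$, as in \cite[Proposition 3]{ABS}. The two theorems give the following corollary, whose routine deduction is in Appendix \ref{app:threshold}.

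\begin{corollary}
\label{cor:threshold}
Under the hypotheses of Theorem \ref{thm:upper}, there is a $\lambda_c$ with $0<(\int\Delta)^{-1}\le\lambda_c<\infty$ such that weak recovery is solvable for $\lambda>\lambda_c$ and is not solvable for $\lambda<\lambda_c$.
\end{corollary}

\section{Algorithm for Weak Recovery}
\label{sec:algo}

The hypotheses of Theorem \ref{thm:upper} are in force in this section and the next.

\subsection{Key Idea - Three Combs}

A small cube is labeled by comparing the neighborhoods of nearby nodes. A large cube is covered by overlapping subcubes, which are labeled recursively. Each of these labelings comes with an unknown global sign, and adjacent subcubes estimate their relative sign by a vote among their common nodes. We propagate the relative signs along a comb. A fault on a tooth of the comb affects only that tooth. A fault on the spine may affect everything, so we try three spines.

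\subsection{Notation and Definitions}

\textbf{Constants} - Choose $R$ and then $r>0$ so that
\begin{equation}
\label{eq:constants}
c:=2^{-d-1}\int_{\|z\|\le R}\Delta(z)^2\,dz>0,
\qquad
\int|\Delta(z+h)-\Delta(z)|\,dz\le c\quad\text{for }\|h\|\le r.
\end{equation}
Such an $r$ exists because translation is continuous in $L^1$. Put $s_0:=\max(2R,e^{1/\epsilon})$ and $L=L(s):=\lceil s^{1/(4d)}\rceil$. Fix $s_1\ge s_0$ so large that for all $s>s_1$,
\begin{equation}
\label{eq:scales}
s/L\ge s_0,\qquad L\ge36d\,2^d\log s,\qquad (2L)^{2d}(L^2+4)\le s.
\end{equation}
The last condition can be met because its left side is $O(s^{3/4})$. None of these constants depends on $\lambda$.

\medskip
\textbf{Cells, windows and tiles} - Cut a cube $Q$ of side $s>s_1$ into $(2L)^d$ equal \emph{cells}, indexed by $\{1,\dots,2L\}^d$. For $u$ in the grid $\Lambda:=\{1,\dots,2L-1\}^d$, the \emph{window} $Q_u$ is the union of the cells with index in $u+\{0,1\}^d$. It is a cube of side $s/L$. Two windows intersect exactly when $\|u-v\|_\infty\le1$. They share $2^{d-1}$ cells when $uv$ is an edge of $\Lambda$, that is, when $\|u-v\|_1=1$. The windows for which all coordinates of $u$ are odd partition $Q$, and we call them \emph{tiles}.

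\medskip
\textbf{Combs} - A \emph{tooth} is a full line of $\Lambda$ in the first coordinate direction. For $j\in\{1,3,5\}$, \emph{spine $j$} is a fixed spanning tree of the slice $\{u\in\Lambda:u_1=j\}$. Spine $j$ and all the teeth together form a spanning tree of $\Lambda$, called \emph{comb $j$}.

\medskip
\textbf{Propagation} - Suppose that the edges of a forest carry signs. To \emph{propagate} them is to give the value $+1$ to one vertex of each tree, and to extend so that the values at the ends of each edge multiply to its sign. We set $\sgn0:=1$ and make all arbitrary choices by lexicographic order.

\subsection{Pseudo Code}

Let $W_{xz}:=A_{xz}-\frac12(f_{in}+f_{out})(x-z)$ be the centered edge indicator.

\begin{algorithm}[H]
\caption{{\ttfamily Local}$(Q)$}
\begin{algorithmic}[1]
\State Take a spanning forest of the \emph{proximity graph}, which joins $x,y\in\phi_Q$ when $\|x-y\|\le r$.
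\State Give each forest edge $xy$ the sign of $T_{xy}:=\sum_{z\in\phi_Q\setminus\{x,y\}}W_{xz}W_{yz}$.
\State \Return the labeling obtained by propagating these signs.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\ttfamily Three-Combs}$(Y)$, for signs $Y_{uv}$ on the edges of $\Lambda$}
\begin{algorithmic}[1]
\State For $j=1,3,5$, obtain $\sigma^j\in\{\pm1\}^\Lambda$ by propagating $Y$ along comb $j$.
\State Find the pair $i<j$ that minimizes $D(\sigma^i,\sigma^j)$.
\State \Return $\sigma^i$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\ttfamily Recover}$(Q)$}
\label{alg:main}
\begin{algorithmic}[1]
\State If $Q$ has side at most $s_1$, \Return {\ttfamily Local}$(Q)$.
\State For each $u\in\Lambda$, set $\tau^u:=$ {\ttfamily Recover}$(Q_u)$.
\State For each edge $uv$ of $\Lambda$, set $Y_{uv}:=\sgn\sum_{x\in\phi\cap Q_u\cap Q_v}\tau^u_x\tau^v_x$.
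\State Set $\hat\sigma:=$ {\ttfamily Three-Combs}$(Y)$.
\State \Return the labeling equal to $\hat\sigma_u\tau^u$ on each tile $Q_u$.
\end{algorithmic}
\end{algorithm}

Note that {\ttfamily Recover}$(Q)$ depends only on the data in $Q$.

\subsection{Complexity}
\label{sec:complexity}

The graph is given by adjacency lists, of expected total size $O(n)$. Arithmetic operations and evaluations of $f_{in}+f_{out}$ have unit cost. Implied constants may depend on everything except $n$.

Each level of the recursion multiplies $\log s$ by at most $1-1/(4d)$, so the depth is $O(\log\log n)$. A point of a cube lies in at most $2^d$ of its windows, so the cubes at depth $k$ have total volume at most $2^{dk}n$. Excluding subcalls, a call on $Q$ takes expected time $O(\vol Q)$. Indeed, an internal call costs $O(N_Q+L^d)$. A call to {\ttfamily Local}, on a cube of side between $s_0$ and $s_1$, scans the adjacency lists of its nodes and then costs $O(1+N_Q^3)$. Summing over depths gives expected time $n(\log n)^{O(1)}$.

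The top call stores $O(n+N_n)$ words. The other active calls form a nested chain of total volume $O(n^{1-1/(4d)})$. They store $O(n^{1-1/(4d)}M+M^2)$ words, where $M$ is one plus the largest number of nodes in a unit lattice cube meeting $B_n$. Poisson tails give $\EE M^2=O(\log^2n)$, so the expected storage is $O(n)$.

\section{Analysis of the Algorithm}
\label{sec:analysis}

\subsection{Proof Roadmap}

Lemma \ref{lem:comb} shows that {\ttfamily Three-Combs} tolerates one localized fault. Lemma \ref{lem:local} shows that {\ttfamily Local} is likely to be exact at high intensity. They supply the inductive step and the base case of Proposition \ref{prop:main}.

\subsection{Combinatorial Analysis}

\begin{lemma}
\label{lem:comb}
Let $\sigma\in\{\pm1\}^\Lambda$, and let $F\subset\Lambda$ satisfy $\|u-v\|_\infty\le1$ for all $u,v\in F$. Suppose that $Y_{uv}=\sigma_u\sigma_v$ on every edge with no end in $F$. Then the output $\hat\sigma$ of {\ttfamily Three-Combs}$(Y)$ satisfies $D(\hat\sigma,\sigma)\le3b$, where $b:=2^{d-1}(2L-1)$.
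\end{lemma}

\begin{proof}
On $F$, each coordinate is confined to two consecutive values. Hence $F$ meets at most one of the three spines and at most $2^{d-1}$ teeth. If spine $j$ avoids $F$, then this spine and the teeth avoiding $F$ form a subtree of comb $j$ on which all signs are correct, so $D(\sigma^j,\sigma)\le b$. Thus two of the three candidates are within $b$ of $\sigma$, and so within $2b$ of each other. The closest pair is therefore at distance at most $2b$, and it includes one of those two candidates. Both of its members are then within $3b$ of $\sigma$.
\end{proof}

\subsection{Local Analysis}

\begin{lemma}
\label{lem:local}
There is a $\lambda_0\ge1$ such that, for all $\lambda\ge\lambda_0$ and every cube $Q$ with side in $[s_0,s_1]$, {\ttfamily Local}$(Q)$ returns $Z$ or $-Z$ on $\phi_Q$ with probability at least $1-1/s_1$.
\end{lemma}

\begin{proof}
Let $x,y\in Q$ with $\|x-y\|\le r$. Since $Q$ has side at least $2R$, it contains, up to a null set, one of the $2^d$ orthants of the ball of radius $R$ about $x$. As $\Delta$ is radial and at most $1$, \eqref{eq:constants} gives
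\[
\int_Q\Delta(x-z)\Delta(y-z)\,dz\ \ge\ \int_Q\Delta(x-z)^2\,dz-c\ \ge\ c.
\]

Condition on $N_Q=k\ge2$, so that the nodes are $k$ independent uniform points of $Q$. Given all locations and labels, the variables $W_{xz}\in[-1,1]$ of distinct pairs are independent, with means $\frac12Z_xZ_z\Delta(x-z)$. Now fix two nodes and condition only on their labels and their locations $x,y$, with $\|x-y\|\le r$. Then $Z_xZ_yT_{xy}$ is a sum of $k-2$ independent $[-1,1]$-valued variables, each of mean
\[
\frac1{4\vol Q}\int_Q\Delta(x-z)\Delta(y-z)\,dz\ \ge\ \kappa:=\frac{c}{4s_1^d}.
\]
By Hoeffding's inequality, $\sgn T_{xy}\ne Z_xZ_y$ with probability at most $e^{-(k-2)\kappa^2/2}$.

Cut $Q$ into $J:=\lceil2\sqrt d\,s_1/r\rceil^d$ equal subcubes. They have diameter at most $r/2$, so the proximity graph is connected if none of them is empty. Hence {\ttfamily Local} fails with conditional probability at most
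\[
k^2e^{-(k-2)\kappa^2/2}+J(1-1/J)^k .
\]
This bound depends on neither $Q$ nor $\lambda$, and it tends to $0$ as $k\to\infty$. The lemma follows because $N_Q$ is Poisson with mean at least $\lambda s_0^d$.
\end{proof}

\subsection{Global Analysis}

\begin{proposition}
\label{prop:main}
Let $\lambda\ge\lambda_0$. For every cube $Q$ of side $s\ge s_0$, the output $\tau$ of {\ttfamily Recover}$(Q)$ satisfies
\[
\PP\Big[D(\tau,Z)>\Big(\epsilon-\frac1{\log s}\Big)N_Q\Big]\le\frac1s .
\]
\end{proposition}

\begin{proof}
We use induction on the depth of the recursion. For $s\le s_1$ the claim follows from Lemma \ref{lem:local}, since $\epsilon\ge1/\log s_0$.

Let $s>s_1$. The windows have side $t:=s/L\ge s_0$. Put $\delta:=\epsilon-1/\log t$, and call $Q_u$ \emph{bad} if $D(\tau^u,Z)>\delta N_{Q_u}$. By induction, each window is bad with probability at most $L/s$. Let $\mu:=\lambda(s/(2L))^d$ be the mean number of nodes in a cell, and consider the events
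\begin{itemize}
\item[(a)] no two disjoint windows are both bad;
\item[(b)] every cell contains between $\mu/2$ and $3\mu/2$ nodes.
\end{itemize}
By the independence of disjoint windows and Chebyshev's inequality, the probability that (a) or (b) fails is at most
\[
(2L)^{2d}\,\frac{L^2}{s^2}+(2L)^d\,\frac4\mu\ \le\ \frac{(2L)^{2d}(L^2+4)}{s^2}\ \le\ \frac1s ,
\]
where we used $\lambda s^d\ge s^2$ and \eqref{eq:scales}. It remains to bound $D(\tau,Z)$ when (a) and (b) hold.

Put $w:=2^d\mu$. By (b), each window has at most $3w/2$ nodes, the two windows of an edge of $\Lambda$ share at least $w/4$ nodes, and $N_Q\ge L^dw/2$. Choose $\sigma_u\in\{\pm1\}$ so that $\sigma_u\tau^u$ differs from $Z$ at exactly $D(\tau^u,Z)$ nodes, and call these nodes the mistakes of $Q_u$.

Let $uv$ be an edge with neither window bad. The two windows make at most $3\epsilon w<w/8$ mistakes in total. So $\tau^u_x\tau^v_x=\sigma_u\sigma_v$ at a strict majority of their common nodes, and $Y_{uv}=\sigma_u\sigma_v$. By (a), Lemma \ref{lem:comb} therefore applies with $F:=\{u:Q_u\text{ is bad}\}$. After a global flip of $\hat\sigma$, which does not change $D(\tau,Z)$, we have $\hat\sigma_u=\sigma_u$ for all but $3b$ indices.

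The tiles are disjoint, so at most one of them is bad. Thus at most $3b+1\le3\cdot2^dL$ tiles are bad or have $\hat\sigma_u\ne\sigma_u$, and each contains at most $3N_Q/L^d$ nodes. In every other tile, $\tau$ is wrong on at most a fraction $\delta$ of the nodes. Using $d\ge2$ and \eqref{eq:scales}, we obtain
\[
\frac{D(\tau,Z)}{N_Q}\ \le\ \delta+\frac{9\cdot2^d}{L^{d-1}}
\ \le\ \epsilon-\frac1{\log t}+\frac1{4d\log s}
\ \le\ \epsilon-\frac1{\log s}.
\]
The last step holds because $0<\log t\le(1-\frac1{4d})\log s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Apply Proposition \ref{prop:main} to $B_n$, whose side is $n^{1/d}$. For $n\ge s_0^d$, with probability at least $1-n^{-1/d}$ we have $D(\tau,Z)\le\epsilon N_n$, and hence $\mathcal O_n\ge1-2\epsilon$. Time and storage were bounded in Section \ref{sec:complexity}. \qed

\section{Lower Bound for Weak Recovery}
\label{sec:lower}

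\subsection{The Information Graph}

Following \cite{ABS}, let $I$ be the graph on $\phi$ that joins $x$ and $y$ when
\[
f_{out}(x-y)<U_{xy}\le f_{in}(x-y).
\]
It is determined by $(\phi,U)$, and it is a random connection model with connection function $\Delta$.

\emph{Flipping all the labels in one component of $I$ leaves $G$ unchanged.} Indeed, the flip changes $Z_xZ_y$ only if exactly one of $x,y$ lies in that component. Such a pair is not an edge of $I$, so $A_{xy}$ does not depend on the labels.

\subsection{Proof of Theorem \ref{thm:lower}}

Fix an estimator $\tau$ and an integer $K$. Call a node \emph{small} if its component in $I$ has at most $K$ nodes. By the Mecke formula, the expected number of nodes in $B_n$ that are not small is $\lambda n\theta_K$, where $\theta_K$ is the probability that the component of an added node at $0$ has more than $K$ nodes.

Let $S$ be the sum of $\tau_xZ_x$ over the small nodes in $B_n$, and condition on $(\phi,U)$. Suppose that $x$ and $y$ are small and lie in different components. Flipping the component of $x$ preserves the conditional law of $Z$ and leaves $\tau$ unchanged, but it reverses the sign of $\tau_xZ_x\tau_yZ_y$. This product therefore has conditional mean zero. At most $KN_n$ terms remain in the expansion of $S^2$, so $\EE S^2\le K\lambda n$.

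Since $0\le\mathcal O_n\le1$, we have $\lambda n\,\mathcal O_n\le N_n\mathcal O_n+|N_n-\lambda n|$. Moreover, $N_n\mathcal O_n$ is at most $|S|$ plus the number of nodes in $B_n$ that are not small. Taking expectations and using the Cauchy--Schwarz inequality,
\[
\EE[\mathcal O_n]\le\theta_K+\frac{\sqrt K+1}{\sqrt{\lambda n}}.
\]
Let $n\to\infty$ and then $K\to\infty$, so that $\theta_K\downarrow\theta$. This proves the bound. Weak recovery requires $\liminf_n\EE[\mathcal O_n]>0$, so it is impossible when $\theta=0$. \qed

\section{Related Work}
\label{sec:related}

The model and the statement of the phase transition are due to Sankararaman and Baccelli \cite{SB} and to Abbe, Baccelli and Sankararaman \cite{ABS}. So are the information graph and its flip symmetry. Section \ref{sec:lower} only shortens the route from that symmetry to the overlap. Sharper information-percolation inequalities on general graphs were proved by Abbe and Boix \cite{AB} and by Polyanskiy and Wu \cite{PW}. Comparing nearby nodes through their common neighbors comes from \cite{ABS} and \cite{GMPS}, and we center the edge indicators as in the signed triangle count of \cite{BDER}. Bernard and Lachi\`eze-Rey \cite{BL} have recently built on {\ttfamily GBG} to treat weight-dependent connection models. For exact recovery with logarithmic degrees, which we do not consider, see \cite{ABS,GNW}.

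Our reason for replacing {\ttfamily GBG} is the following. It accepts a well-populated cell if the pairwise answers in the surrounding block of $3^d$ cells fit some labeling. It then propagates the answers along an arbitrary route through accepted cells. This rests on \cite[Proposition 6]{ABS}, which deduces from the checks that a connected set of accepted cells carries a labeling consistent with the answers. The checks alone do not imply this. In the plane, let all cells be well populated, fix a long segment $\Gamma$, and suppose that the answer for $x,y$ is wrong exactly when $[x,y]$ crosses $\Gamma$. A block containing neither end of $\Gamma$ is either missed by it or cut in two. In the second case the answers fit the labeling obtained from $Z$ by flipping one side. So all cells away from the two ends are accepted, and yet the answers multiply to $-1$ along a loop that encircles just one end. Our analysis never requires errors to be detected.

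The closest precedents for our recursion concern synchronization on lattices. Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS} treat independent edge noise, by a multiscale algorithm for $d=2$ and by averaging over random paths for $d\ge3$. El Alaoui \cite{EA} aligns overlapping blocks by the sign of an inner product, and adapts their multiscale scheme to the resulting dependent instance. Overlapping windows are also stitched together in \cite{CKST}. We use such an alignment at every scale. As a result, the induction hypothesis is simply the recovery guarantee for a smaller cube, and no auxiliary noise model has to be analyzed. Tolerating one fault per scale is a standard renormalization device, found for example in \cite{Gacs}. Selecting a candidate that is close to another is a form of the median trick of Nemirovsky and Yudin \cite{NY}. What we add is the use of three combs to combine these ideas in a single short induction.

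\section{Conclusions and Open Problems}

Both sides of the weak-recovery transition follow from elementary estimates. Our proof leaves two quantitative questions unanswered.

\medskip
\emph{1) Can the recursion give a useful bound on $\lambda_c$?} - We chose the constants for brevity, and the resulting $\lambda_0$ is very large.

\medskip
\emph{2) Can it be made to work for every $\lambda>\lambda_c$?} - The vote between two windows needs labelings that are nearly correct. Close to the threshold one would have to align labelings whose overlap with the truth may be small.

\appendix

\section{Proof of Corollary \ref{cor:threshold}}
\label{app:threshold}

Let $\lambda_c$ be the infimum of the intensities at which weak recovery is solvable. Theorem \ref{thm:upper} gives $\lambda_c<\infty$. By the Mecke formula, the graph defining $\theta$ has on average $(\lambda\int\Delta)^k$ self-avoiding paths of length $k$ starting at $0$. If $\lambda\int\Delta<1$, these numbers are summable and $\theta=0$. Theorem \ref{thm:lower} thus gives $\lambda_c\ge(\int\Delta)^{-1}$.

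It remains to check that solvability is monotone in $\lambda$, which we do by thinning as in \cite{ABS}. Suppose that overlap $\gamma$ is achievable at intensity $\lambda$, and let $\lambda'>\lambda$. Given data of intensity $\lambda'$, keep each node independently with probability $\lambda/\lambda'$. Run the estimator on the kept nodes and label the others $+1$. The labels of the discarded nodes sum to $o(n)$ in probability, so the overlap is at least $\gamma\lambda/(2\lambda')$ with probability tending to $1$.

To make this estimator deterministic, let the $i$-th node in lexicographic order use the $i$-th coin of an independent sequence. For each $n$, fix a value of that sequence whose success probability is at least the average. \qed

\end{document}
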